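\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{On a critical smallness condition for the swirl of axi-symmetric solutions of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract } An axially symmetric suitable weak solution is shown to be regular, with bounds polynomial in its scaled norm $M$, if its swirl is smaller than $c(\log M)^{-5/4}$ at a single scale. For the Cauchy problem, this gives global regularity under a logarithmic smallness condition that involves only critical norms of the data.

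\bigskip
\noindent{\bf Mathematical subject classification}: 35Q30, 76D03.

\section{Introduction}

We study axi-symmetric solutions of the Navier-Stokes system
\begin{equation}\label{nse}
\pa_tv+v\cdot\na v+\na q-\Delta v=0,\qquad \dv v=0
\end{equation}
in three dimensions. In the cylindrical coordinates $\vr,\varphi,x_3$, we write
$$v=\bar v+v_\varphi e_\varphi,\qquad \bar v=v_\vr e_\vr+v_3e_3,\qquad \Gamma=\vr v_\varphi .$$
The swirl $\Gamma$ obeys the maximum principle, and its supremum does not change under the scaling $v\to\lambda v(\lambda x,\lambda^2t)$. If $\Gamma=0$, there are no singularities \cite{L,UY}. It is natural to ask how much swirl can be allowed.

Let $\CC(x_0,R)=\{|x'-x_0'|<R,\ |x_3-x_{03}|<R\}$, where $x'=(x_1,x_2)$, and let $Q(z_0,R)=\CC(x_0,R)\times]t_0-R^2,t_0[$ for $z_0=(x_0,t_0)$. The centre is omitted if it is the origin, and the radius if it equals one. We measure the size of a solution by the scale-invariant quantity
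$$M(z_0,R)=2+\frac1{R^2}\int\limits_{Q(z_0,R)}\big(|v|^3+|q|^{\frac32}\big)\,dz .$$
Seregin and \v Sver\'ak \cite{SS} excluded local singularities of Type I, see also \cite{CSTY,CSTY2,KNSS}. Under their hypotheses, $M(z_0,R)$ stays bounded as $R\to0$, and a Liouville theorem from \cite{KNSS} completes the argument.

Another group of results assumes only that the swirl is small near the axis. After the work of Chen, Fang, and Zhang \cite{CFZ}, regularity under the condition $|\Gamma|\le c(\log\frac1\vr)^{-k}$ was proved by Lei and Zhang \cite{LZ} for $k=2$, by Wei \cite{W} for $k=3/2$, and by Palasek \cite{P} for $k=5/4$, see also Zhou \cite{Z}. For the Cauchy problem, the results of \cite{W,P} give a global solution if $\|\Gamma(\cdot,0)\|_\infty\le c(\log(2+M_0))^{-k}$. Here, $M_0$ combines the energy with the $L_2$-norms of certain second derivatives of the initial velocity, so it is not controlled by any critical norm. Whether there is such a criterion with critical norms only is listed as an open problem in \cite[Remark 1.3]{P}. Smallness conditions in other critical spaces were given in \cite{LiuZ,Liu}.

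In the local theory, the closest result is due to Lei and Ren \cite[Theorem C]{LR}, with the exponent improved in \cite{P}. It requires $\Gamma$ to be smaller than a negative \emph{power} of scale-invariant integrals of the solution, and the cut-off errors in its proof are exponentially large. We replace the power with a power of the logarithm and obtain polynomial bounds.

\begin{theorem}\label{t1}
There are absolute positive constants $c_*$ and $C_*$ with the following property. Let $v$ and $q$ be an axially symmetric suitable weak solution to \eqref{nse} in $Q$, and let $M=M(0,1)$. If
\begin{equation}\label{small}
|\Gamma|\le c_*(\log M)^{-\frac54}\qquad\mbox{a.e. in } Q,
\end{equation}
then $|v|\le M^{C_*}$ a.e. in $Q(1/8)$.
\end{theorem}

The next theorem answers the question from \cite{P} mentioned above.

\begin{theorem}\label{t2}
There are absolute positive constants $c_{**}$ and $C_{**}$ with the following property. Let $v_0\in H^2(\R^3)$ be axially symmetric and divergence free, and let
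$$m=2+\sup_{x_0\in\R^3,\ R>0}\ \frac1R\int\limits_{B(x_0,R)}|v_0|^2dx .$$
If
\begin{equation}\label{small0}
\|\vr v_{0\varphi}\|_{L_\infty(\R^3)}\le c_{**}(\log m)^{-\frac54},
\end{equation}
then the strong solution with initial data $v_0$ exists for all $t>0$. Moreover, $|v(x,t)|\le m^{C_{**}}/\sqrt t$ for $|x'|<\sqrt t/8$.
\end{theorem}

The Morrey norm in the definition of $m$ is bounded by a constant times the norm in any of the spaces $\dot H^{1/2}$, $L_3$, $L^{3,\infty}$. So any of these norms can be used instead. The $H^2$-norm serves only to define the strong solution and enters no estimate.

Condition \eqref{small} concerns one scale. Sending this scale to zero or to infinity gives a regularity criterion and a Liouville theorem.

\begin{cor}\label{c1}
Let $v$ and $q$ be an axially symmetric suitable weak solution in $Q$. If
\begin{equation}\label{liminf}
\liminf_{R\to0}\ \|\Gamma\|_{L_\infty(Q(R))}\,\big(\log M(0,R)\big)^{\frac54}<c_*,
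\end{equation}
then $z=0$ is a regular point.
\end{cor}

\begin{cor}\label{c2}
Let $v$ and $q$ be an axially symmetric suitable weak solution in $Q(R)$ for every $R>0$. Assume that $|\Gamma|\le\ep$ and
$$\liminf_{R\to\infty}M(0,R)<\exp\big((c_*/\ep)^{\frac45}\big).$$
Then $v=0$.
\end{cor}

Since $M(0,R)\le R^{-2}M(0,1)$, condition \eqref{liminf} holds if $|\Gamma|\le\frac13c_*(\log\frac1\vr)^{-5/4}$ near the axis. It also holds if, for some $\beta>0$,
$$\Gamma=o\big((\log\tfrac1\vr)^{-\beta}\big)\qquad\mbox{and}\qquad M(0,R_k)\le\exp\big((\log\tfrac1{R_k})^{\frac{4\beta}5}\big)$$
along a sequence $R_k\to0$. For comparison, Li and Pan \cite{LP} allow any $\beta>0$ provided $\vr|\bar v|$ grows at most like a small power of $\log\frac1\vr$.

These results fall short of the main conjectures in the subject. We do not prove that the logarithm in \eqref{small} can be dropped, and we do not settle the Liouville conjecture of \cite{KNSS,SS} for axi-symmetric flows. The exponent $5/4$ is that of \cite{P,Z}. What is new is the quantity under the logarithm, together with the polynomial bounds.

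Let us explain the proof informally. As in \cite{CFZ,LZ,W,P}, we estimate the $L_2$-norms of $\omega_\vr/\vr$ and $\omega_\varphi/\vr$, where $\omega=\na\wedge v$. If $|\Gamma|\le\ep$, the estimate closes provided $\ep^4L^5$ is small. Here, $L$ is the number of dyadic scales between the vortex core and the size of the domain. We want to show that $L\lesssim\log M$.

The usual way to localize, see \cite{S2,LR}, is to put the derivatives of the cut-off function in a region where the solution is known to be regular. The width of such a region is only known to be at least exponentially small in $M$, and then $L$ is a power of $M$. We avoid this with the help of two observations.

First, all errors caused by a cut-off function can be absorbed by the dissipation and the energy, with no use of regularity. This gives a self-improving estimate. If the core is not thinner than a power of $1/\Lambda$, and $\ep^4(\log\Lambda)^5$ is small, then in a smaller cylinder the bound $\Lambda$ can be replaced with a power of $M\log\Lambda$.

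Second, the shrinking of the cylinder can be compensated by working at the scale of the distance to the boundary. For this, the scaled energy near the boundary must be \emph{bounded} at all scales, but it need not be small. Two planes $x_3=const$ and a moment of time with this property are provided by the maximal function theorem. A continuity argument in the region between them then completes the proof.

\section{Preliminaries}

The letter $c$ denotes absolute positive constants. We use the definition from \cite{Lin}, see also \cite{CKN,LS}.

\begin{definition}
A pair $v$, $q$ is a suitable weak solution in $Q$ if $v\in L_\infty(-1,0;L_2(\CC))$, $\na v\in L_2(Q)$, $q\in L_{3/2}(Q)$, system \eqref{nse} holds in the sense of distributions, and
$$\int\limits_\CC\phi|v(x,t)|^2dx+2\int\limits_{-1}^t\int\limits_\CC\phi|\na v|^2dz\le\int\limits_{-1}^t\int\limits_\CC\Big(|v|^2(\Delta\phi+\pa_t\phi)+v\cdot\na\phi\,(|v|^2+2q)\Big)dz$$
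for a.a. $t$ and all smooth $\phi\ge0$ vanishing near the parabolic boundary of $Q$.
\end{definition}

The following functionals are scale-invariant:
$$A(z_0,r)=\esssup_{t_0-r^2<t<t_0}\frac1r\int\limits_{\CC(x_0,r)}|v|^2dx,\qquad E(z_0,r)=\frac1r\int\limits_{Q(z_0,r)}|\na v|^2dz,$$
$$C(z_0,r)=\frac1{r^2}\int\limits_{Q(z_0,r)}|v|^3dz,\qquad D(z_0,r)=\frac1{r^2}\int\limits_{Q(z_0,r)}|q|^{\frac32}dz .$$
An interior point is called regular if $v$ is essentially bounded in a neighborhood of it. A point $z_0$ on the top of the cylinder is called regular if $v$ is essentially bounded in some $Q(z_0,r)$. We recall three facts from \cite{CKN,Lin,LS}.

\begin{itemize}
\item[(a)] There is $\ep_*>0$ such that $C(z_0,r)+D(z_0,r)<\ep_*$ implies $|v|\le c/r$ in $Q(z_0,r/2)$. Near interior regular points, all spatial derivatives of $v$ are H\"older continuous.
\item[(b)] The singular set has one-dimensional parabolic Hausdorff measure zero. Hence its projections on the $x_3$-axis and on the time axis are null sets. If the solution is axially symmetric, all singular points lie on the axis of symmetry.
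\item[(c)] Let $0<\theta\le1/2$, and let $h(t)$ be either zero or the mean value of $v(\cdot,t)$ over $\CC(x_0,r)$. Then
\begin{equation}\label{pressure}
D(z_0,\theta r)\le c\theta D(z_0,r)+\frac c{\theta^2r^2}\int\limits_{Q(z_0,r)}|v-h|^3dz .
\end{equation}
\end{itemize}

\begin{lemma}\label{l4}
Let $v$ and $q$ be a suitable weak solution in $Q$, let $N\ge1$, and let
$$\esssup_{-1<t<0}\|v(\cdot,t)\|^3_{L_4(\CC)}+D(0,1)\le N.$$
Then $C(z,r)+D(z,r)\le cNr^{1/2}$ for $z\in\overline{Q(1/2)}$ and $r\le1/2$. In particular, $|v|\le cN^2$ in $Q(1/2)$.
\end{lemma}

\textsc{Proof} By H\"older's inequality, $C(z,r)\le cNr^{3/4}$. Taking $h=0$ and a small absolute $\theta$ in \eqref{pressure}, we find
$$D(z,\theta r)\le\tfrac12\theta^{1/2}D(z,r)+cNr^{3/4}.$$
Iteration gives the first statement. The second one follows from (a), applied with $r$ equal to a small multiple of $N^{-2}$. Lemma \ref{l4} is proved.

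\medskip
Seregin \cite{S1} showed that a bound for $E$ at all scales implies a bound for $A$. We need to know that the dependence is polynomial, so a proof is given in Appendix I.

\begin{lemma}\label{lEA}
Let $v$ and $q$ be a suitable weak solution in $Q(z_0,r_0)$, let $0<d\le r_0$, and let $E_0\ge1$. If $E(z_0,r)\le E_0$ for all $r\in[d,r_0]$, then
$$A(z_0,d)\le cE_0\Big(A(z_0,r_0)+D^{\frac43}(z_0,r_0)+E_0^{15}\Big).$$
\end{lemma}

Finally, we quote the local energy estimate of Lemari\'e-Rieusset \cite{Le}, in the form given in \cite[Lemma 2.2]{JS}.

\begin{lemma}\label{lJS}
There is an absolute constant $\lambda_0\in]0,1/4[$ with the following property. Let $v$ be the strong solution on $\R^3\times[0,T[$ with data $v_0\in H^2(\R^3)$, and let $\int_{B(x_0,R)}|v_0|^2dx\le\alpha$ for all $x_0$. If $T\le\lambda_0R^2\min\{1,R^2\alpha^{-2}\}$, then for all $x_0$
$$\sup_{0<t<T}\int\limits_{B(x_0,R)}|v|^2dx+\int\limits_0^T\int\limits_{B(x_0,R)}|\na v|^2dz\le c\alpha .$$
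\end{lemma}

\section{Axially Symmetric Suitable Weak Solutions}

For an axially symmetric solution, we set
$$F=\frac{v_\varphi}\vr,\qquad V=\frac{v_\vr}\vr,\qquad J=\frac{\omega_\vr}\vr=-\pa_3F,\qquad \Omega=\frac{\omega_\varphi}\vr,\qquad \LL=\Delta+\frac2\vr\pa_\vr .$$
Near regular points, these four functions are smooth in $x$, also on the axis, see \cite{LW}. By the vorticity equation and the formula $F=\int_0^1s\,\omega_3(s\vr,x_3,t)\,ds$, the functions $F$, $J$, $\Omega$ are continuously differentiable in time. They satisfy the equations (see \cite{CFZ,W})
\begin{align}
\pa_tF+\bar v\cdot\na F-\LL F&=-2VF,\label{eqF}\\
\pa_tJ+\bar v\cdot\na J-\LL J&=\frac1\vr\big(\pa_\vr\Gamma\,\pa_3V-\pa_3\Gamma\,\pa_\vr V\big),\label{eqJ}\\
\pa_t\Omega+\bar v\cdot\na\Omega-\LL\Omega&=-2FJ,\label{eqO}\\
\LL V&=\pa_3\Omega.\label{eqV}
\end{align}
We also have the pointwise bounds
\begin{equation}\label{point}
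F^2+V^2\le|\na v|^2,\qquad \vr^2(J^2+\Omega^2)\le2|\na v|^2 .
\end{equation}

In this section, $\|\cdot\|$ is the norm of $L_2(\CC)$. The first two estimates of the next lemma go back to \cite{HLL,W}. The third one is the trace inequality of \cite{P,Z}. A short proof of all three is in Appendix II.

\begin{lemma}\label{lell}
For any axially symmetric $U\in C_0^\infty(\CC)$,
$$\|\Delta U\|\le\|\LL U\|,\qquad\Big\|\frac{\pa_\vr U}\vr\Big\|\le\|\LL U\|,\qquad\sup_{\vr>0}\int|\pa_3U(\vr,x_3)|^2dx_3\le\|\LL U\|^2 .$$
\end{lemma}

Here is the self-improving estimate. Note that $\Lambda$ enters its conclusion only through $\log\Lambda$.

\begin{pro}\label{main}
There are absolute constants $c_1\in]0,1]$, $\Lambda_0\ge4$, and $C_0$ with the following property. Let $v$ and $q$ be an axially symmetric suitable weak solution in $Q$ with no interior singular points. Let $N\ge1$ and $\Lambda\ge\Lambda_0$. Assume that
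\begin{equation}\label{h1}
A(0,1)+E(0,1)\le N,\qquad |\Gamma|\le c_1(\log\Lambda)^{-\frac54}\quad\mbox{in } Q,
\end{equation}
\begin{equation}\label{h2}
\int\limits_{\CC\cap\{\vr<1/\Lambda\}}(F^2+J^2)\,dx\le\Lambda\qquad\mbox{for all } t\in]-1,0[.
\end{equation}
Then, for all $t\in]-1/4,0[$,
\begin{equation}\label{concl}
\int\limits_{\CC(1/2)}(F^2+J^2+\Omega^2)\,dx+\|v(\cdot,t)\|^2_{L_4(\CC(1/2))}\le C_0N^{11}(\log\Lambda)^8 .
\end{equation}
\end{pro}

\textsc{Proof} Put
$$L=\log\Lambda\ge1,\qquad\ep=c_1L^{-\frac54},\qquad e(t)=\|\na v(\cdot,t)\|^2 .$$
Then $\ep L\le1$. Given $c_1$, we take $\Lambda_0$ so large that $\Lambda^{-1/2}\le\ep$ for all $\Lambda\ge\Lambda_0$. The constants in Steps 1--4 do not depend on $c_1$, which will be fixed in Step 5.

\medskip
\textsc{Step 1. Hardy's inequality.} Fix $t$, and let $W(\vr)=\sup_{|x_3|<1}|\Gamma|$. Since $\pa_3F=-J$, we have
$$\sup_{|x_3|<1}F^2\le2\int\limits_{-1}^1(F^2+J^2)\,dx_3 .$$
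So \eqref{h2} gives $\int_0^{1/\Lambda}W^2\vr^{-3}d\vr\le\Lambda$. We use this bound for $\vr<1/\Lambda$ and the bound $W\le\ep$ for $\vr>1/\Lambda$. The result is
\begin{equation}\label{W2}
\int\limits_0^1W^2\frac{d\vr}\vr\le\frac1\Lambda+\ep^2L\le2\ep^2L,
\end{equation}
and, by the Cauchy-Schwarz inequality,
$$\int\limits_0^1W\log\frac1\vr\,\frac{d\vr}\vr\le\Lambda^{\frac12}\Big(\int\limits_0^{1/\Lambda}\vr\log^2\vr\,d\vr\Big)^{\frac12}+\ep L^2\le c\ep L^2 .$$
An axially symmetric function $g\in C_0^\infty(\CC)$ satisfies
$$g^2(\vr,x_3)\le\log\frac1\vr\int\limits_0^1|\pa_sg(s,x_3)|^2s\,ds .$$
Since $|F|\le W/\vr^2$ and $v_\varphi^2=|\Gamma||F|$, we obtain, as in \cite{W},
\begin{equation}\label{hardy}
\int\limits_\CC|F|g^2dx\le c\ep L^2\|\na g\|^2,\qquad\|v_\varphi g\|\le c\ep L\|\na g\|\le c\|\na g\| .
\end{equation}

\medskip
\textsc{Step 2. Cut-off errors.} Let $\zeta=\zeta_1(\vr)\zeta_2(x_3)\zeta_3(t)$ be a fixed smooth function with values in $[0,1]$. We assume that $\zeta=1$ in $Q(3/4)$, that $\zeta=0$ near the parabolic boundary of $Q$, and that $\zeta_1'\le0$. Put $\eta=\zeta^4$.

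Suppose that $\pa_tg+\bar v\cdot\na g-\LL g=f$. We multiply this equation by $\eta^2g$ and integrate by parts. The term $\frac2\vr\pa_\vr g$ produces the integral $2\pi\int\eta^2g^2dx_3$ over the axis on the left-hand side. Dropping it, we find
\begin{equation}\label{basic}
\begin{split}
\frac12\frac d{dt}\|\eta g\|^2+\|\na(\eta g)\|^2\le{}&\int\limits_\CC g^2\Big(\eta\pa_t\eta+|\na\eta|^2-\frac2\vr\eta\pa_\vr\eta+\eta\,\bar v\cdot\na\eta\Big)dx\\
&+\int\limits_\CC\eta^2gf\,dx .
\end{split}
\end{equation}
The expression in brackets does not exceed $c\zeta^4+c\zeta^7|v|$.

Let now $g$ be $J$ or $\Omega$, and write $D_g=\|\na(\eta g)\|$. We have
$$\int\limits_\CC\eta g^2dx=-\frac12\int\limits_\CC\vr\,\pa_\vr(\eta g^2)\,dx=-\int\limits_\CC\vr g\,\pa_\vr(\eta g)\,dx+\frac12\int\limits_\CC\vr g^2\pa_\vr\eta\,dx .$$
The last term is non-positive. By \eqref{point},
\begin{equation}\label{interp}
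\|\zeta^2g\|^2\le c\sqrt e\,D_g .
\end{equation}
Hence, by the inequalities of H\"older and Sobolev,
$$\int\limits_\CC\zeta^7|v|g^2dx\le\|v\|\,\|\eta g\|_{L_6(\CC)}^{\frac32}\|\zeta^2g\|^{\frac12}\le cN^{\frac12}e^{\frac18}D_g^{\frac74}.$$
Young's inequality turns \eqref{basic} into
\begin{equation}\label{energy}
\frac d{dt}\|\eta g\|^2+\frac32D_g^2\le cN^4e+2\int\limits_\CC\eta^2gf\,dx .
\end{equation}
It is essential that the error is linear in $e$, which is integrable in time.

\medskip
\textsc{Step 3. The radial velocity.} Let $G=\|\LL(\eta V)\|$. Integration by parts, Lemma \ref{lell}, and \eqref{point} give
\begin{equation}\label{gradV}
\|\zeta^2\na V\|^2=-\int\limits_\CC V\Delta(\eta V)\,dx+\frac12\int\limits_\CC V^2\Delta\eta\,dx\le\sqrt e\,G+ce .
\end{equation}
By \eqref{eqV},
$$\LL(\eta V)=\pa_3(\eta\Omega)-\Omega\,\pa_3\eta+2\na\eta\cdot\na V+V\LL\eta .$$
Using \eqref{interp} and \eqref{gradV}, we get $G\le D_\Omega+c\big(e^{1/4}D_\Omega^{1/2}+e^{1/4}G^{1/2}+e^{1/2}\big)$. Therefore
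\begin{equation}\label{G}
G\le c(D_\Omega+\sqrt e).
\end{equation}

\medskip
\textsc{Step 4. The right-hand sides.} Write $\tilde J=\eta J$ and $\tilde V=\eta V$. Let $f$ be the right-hand side of \eqref{eqJ}. We integrate by parts in the variables $\vr$ and $x_3$, using that $\Gamma=0$ on the axis:
$$\int\limits_\CC\eta^2Jf\,dx=\int\limits_\CC v_\varphi\big(\pa_3(\eta\tilde J)\,\pa_\vr V-\pa_\vr(\eta\tilde J)\,\pa_3V\big)dx=I_1-I_2+I_3 .$$
Here,
$$I_1=\int\limits_\CC v_\varphi\,\pa_3\tilde J\,\pa_\vr\tilde V\,dx,\qquad I_2=\int\limits_\CC v_\varphi\,\pa_\vr\tilde J\,\pa_3\tilde V\,dx,$$
and $I_3$ collects the terms with a derivative of $\eta$, so that
$$|I_3|\le c\int\limits_\CC|v_\varphi|\zeta^3\big(|V||\na\tilde J|+|\tilde J||\na V|\big)dx .$$

The terms $I_1$ and $I_2$ are estimated as in \cite{P,Z}. By Lemma \ref{lell}, $|I_1|\le\ep D_JG$. By the same lemma and \eqref{W2},
$$|I_2|\le2\pi G\int\limits_0^1W(\vr)\Big(\int|\pa_\vr\tilde J|^2dx_3\Big)^{\frac12}d\vr\le c\ep\sqrt L\,D_JG .$$
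For $I_3$, we apply the second inequality in \eqref{hardy} to $\zeta^3V$ and to $\tilde J$, and then use \eqref{gradV}:
$$|I_3|\le cD_J\big(\|\zeta^2\na V\|+\sqrt e\big)\le cD_J\big(\ep G+\ep^{-1}\sqrt e\big).$$
Together with \eqref{G} and \eqref{energy}, these bounds imply
\begin{equation}\label{EJ}
\frac d{dt}\|\eta J\|^2+D_J^2\le C_1\ep^2LD_\Omega^2+c(N^4+\ep^{-2})e .
\end{equation}

For equation \eqref{eqO}, the first inequality in \eqref{hardy} gives
$$\int\limits_\CC|F||\eta J||\eta\Omega|\,dx\le c\ep L^2D_JD_\Omega .$$
So, by \eqref{energy},
\begin{equation}\label{EO}
\frac d{dt}\|\eta\Omega\|^2+D_\Omega^2\le C_1\ep^2L^4D_J^2+cN^4e .
\end{equation}
We take the same absolute constant $C_1\ge1$ in \eqref{EJ} and \eqref{EO}.

\medskip
\textsc{Step 5. Conclusion.} Choose $c_1=C_1^{-1/2}$. Then $C_1\ep^2L=L^{-3/2}$ and $C_1\ep^2L^4=L^{3/2}$. We multiply \eqref{EO} by $L^{-3/2}$ and add the result to \eqref{EJ}. The terms with $D_J$ and $D_\Omega$ cancel, and
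$$\frac d{dt}\Big(\|\eta J\|^2+L^{-\frac32}\|\eta\Omega\|^2\Big)\le cN^4L^{\frac52}e .$$
Since $\eta=0$ near $t=-1$ and $\int_{-1}^0e\,dt\le N$, we obtain
\begin{equation}\label{JO}
\int\limits_{\CC(3/4)}(J^2+\Omega^2)\,dx\le cN_1,\qquad N_1=N^5L^4,
\end{equation}
for all $t\in]-9/16,0[$.

We have $\dv\bar v=0$ and $\na\wedge\bar v=\vr\Omega e_\varphi$. By the interior estimate for this system, $\|\bar v\|^2_{W^1_2(\CC(5/8))}\le cN_1$ for the same $t$. As $|V|\le|\na\bar v|$, it follows that
\begin{equation}\label{Vb}
\|V\|^2_{L_2(\CC(5/8))}+\|\bar v\|^2_{L_6(\CC(5/8))}\le cN_1 .
\end{equation}

It remains to estimate $F$. Let $\xi$ be a cut-off function of the same form as $\zeta$, equal to one in $Q(1/2)$ and vanishing outside $Q(5/8)$. We apply \eqref{basic} to equation \eqref{eqF}, with $\xi$ in place of $\eta$. Let $D_F=\|\na(\xi F)\|$. By \eqref{point} and \eqref{Vb},
\begin{align*}
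\frac12\frac d{dt}\|\xi F\|^2+D_F^2&\le ce+c\int\limits_\CC|\bar v|\,\xi F^2dx+2\int\limits_\CC|V|\,\xi^2F^2dx\\
&\le ce+cN_1^{\frac12}e^{\frac12}D_F+cN_1^{\frac12}e^{\frac14}D_F^{\frac32}\le D_F^2+cN_1^2e .
\end{align*}
Thus $\|\xi F\|^2\le cN_1^2N=cN^{11}L^8$. Finally, $v_\varphi^4=\Gamma^2F^2\le F^2$. Combining these two facts with \eqref{JO} and \eqref{Vb}, we arrive at \eqref{concl}. Proposition \ref{main} is proved.

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\textsc{Proof of Theorem \ref{t1}}: \textsc{Step 1. Choice of the boundary.} By the local energy inequality,
\begin{equation}\label{en78}
A(0,7/8)+E(0,7/8)\le cM .
\end{equation}
Integrating $|\na v|^2$ over $Q(7/8)$ in all variables except $x_3$, or except $t$, we get two functions of one variable with $L_1$-norms at most $cM$. We apply to them the weak type estimate for the Hardy-Littlewood maximal function. In view of fact (b), there are numbers
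$$a_-\in\Big]-\frac34,-\frac58\Big[,\qquad a_+\in\Big]\frac58,\frac34\Big[,\qquad t_1\in\Big]-\frac12,-\frac38\Big[$$
such that $v$ has no singular points with $x_3=a_\pm$ or with $t=t_1$, and, for all $s>0$,
\begin{equation}\label{good}
\int\limits_{Q(7/8)\cap\{|x_3-a_\pm|<s\}}|\na v|^2dz\le cMs,\qquad\int\limits_{Q(7/8)\cap\{|t-t_1|<s\}}|\na v|^2dz\le cMs .
\end{equation}

For $a_-\le a\le a_+$ and $t_1\le t\le0$, define
$$d(a,t)=\frac18\min\Big\{a-a_-,\ a_+-a,\ \sqrt{t-t_1},\ \frac12\Big\}.$$
Let $d=d(a,t)>0$. If $|a'-a|\le d$ and $t-d^2\le t'\le t$, then $a_-<a'<a_+$, $t'>t_1$, and
\begin{equation}\label{slow}
|d(a',t')-d|\le d/8 .
\end{equation}

Put $z_0=(ae_3,t)$, and note that $Q(z_0,1/16)\subset Q(7/8)$. We claim that
$$E(z_0,r)\le cM\qquad\mbox{for all } r\in[d,1/16].$$
If the minimum in the definition of $d$ is $|a-a_\pm|$, then $Q(z_0,r)$ lies in the slab $|x_3-a_\pm|<9r$. If it is $\sqrt{t-t_1}$, then $Q(z_0,r)$ lies in the time layer of half-width $64r^2$ around $t_1$. In both cases, the claim follows from \eqref{good}. If $d=1/16$, it follows from \eqref{en78}. Now Lemma \ref{lEA}, with $r_0=1/16$, shows that
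\begin{equation}\label{whit}
A(z_0,d)+E(z_0,d)\le N:=c_2M^{16}
\end{equation}
with an absolute constant $c_2\ge1$. We take $c_2$ so large that also $A(0,1/2)+E(0,1/2)\le N$.

\medskip
\textsc{Step 2. Continuity argument.} Let $\Lambda=KN^{12}$. Since $(\log\Lambda)^8\le c\Lambda^{1/12}$, we can fix an absolute constant $K\ge\Lambda_0$ so that
\begin{equation}\label{K}
C_0N^{11}(\log\Lambda)^8\le\Lambda/10 .
\end{equation}
We have $\log\Lambda\le c\log M$. So, for small $c_*$, condition \eqref{small} implies the bound for $\Gamma$ in \eqref{h1}.

Let $T_*$ be the infimum of the times $t\in]t_1,0[$ at which there is a singular point with $a_-\le x_3\le a_+$. If there are no such times, let $T_*=0$. The singular set is relatively closed and lies on the axis. Therefore $T_*>t_1$, and, if $T_*<0$, there is a singular point $(a_*e_3,T_*)$ with $a_-<a_*<a_+$.

For $t_1\le t<T_*$, we define
$$Y(a,t)=\int\limits_{\CC(ae_3,d/2)}\big(d\,F^2+d^3J^2\big)(x,t)\,dx,\qquad d=d(a,t),$$
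and we let $S(T)$ be the maximum of $Y$ over $[a_-,a_+]\times[t_1,T]$. The function $Y$ is continuous and vanishes where $d=0$. Hence $S$ is continuous on $[t_1,T_*[$, and $S(t_1)=0$. Let us show that
\begin{equation}\label{boot}
S(T)\le\Lambda/5\quad\Longrightarrow\quad S(T)\le\Lambda/10 .
\end{equation}

Take $t\le T$ and $a$ with $d=d(a,t)>0$. Fix $t'\in]t-d^2,t[$. By \eqref{slow}, the tube $\{\vr<d/\Lambda,\ |x_3-a|<d\}$ is covered by the three cylinders
$$\CC\big(a'e_3,\,d(a',t')/2\big),\qquad a'=a,\quad a'=a\pm2d/3 .$$
Using \eqref{slow} once more, we find
\begin{equation}\label{cover}
\int\limits_{\{\vr<d/\Lambda,\ |x_3-a|<d\}}\big(d\,F^2+d^3J^2\big)(x,t')\,dx\le3\Big(\frac87\Big)^3S(T)\le\Lambda .
\end{equation}
Now we rescale the solution from $Q((ae_3,t),d)$ to $Q$. Then \eqref{whit} and \eqref{small} give \eqref{h1}, while \eqref{cover} becomes \eqref{h2}. By Proposition \ref{main}, by \eqref{K}, and by continuity in time, $Y(a,t)\le\Lambda/10$. This proves \eqref{boot}. Consequently,
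\begin{equation}\label{S}
S(T)\le\Lambda/10\qquad\mbox{for all } T\in[t_1,T_*[.
\end{equation}

\medskip
\textsc{Step 3. There are no singular points.} Assume that $T_*<0$. Let $z_*=(a_*e_3,T_*)$ and $d=d(a_*,T_*)>0$. By \eqref{S}, estimate \eqref{cover} holds for $a=a_*$ and all $t'\in]T_*-d^2,T_*[$. So Proposition \ref{main} applies in $Q(z_*,d)$. It shows that the $L_4(\CC(a_*e_3,d/2))$-norm of $v$ stays bounded as $t\to T_*-0$. By Lemma \ref{l4},
$$C(z_*,r)+D(z_*,r)<\ep_*$$
for some small $r$. This strict inequality remains true if $z_*$ is replaced with $(a_*e_3,T_*+\delta)$, where $\delta\in]0,r^2/4[$ is small. By (a), the point $z_*$ is regular, which is a contradiction. Hence $T_*=0$, and there are no singular points in $Q(1/2)$.

\medskip
\textsc{Step 4. The bound.} For $|a|\le1/2$ and $-1/4<t<0$, we have $d(a,t)\ge1/64$. So \eqref{S} implies
$$\int\limits_{\{\vr<1/128,\ |x_3|<1/2\}}(F^2+J^2)\,dx\le c\Lambda$$
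for these $t$. We rescale the solution from $Q(1/2)$ to $Q$ and apply Proposition \ref{main} once again, with $\Lambda$ replaced by a large absolute multiple of $\Lambda$. This is allowed if $c_*$ is small enough. We obtain $\|v(\cdot,t)\|_{L_4(\CC(1/4))}\le M^c$ for $-1/16<t<0$. Since $D(0,1/4)\le16M$, Lemma \ref{l4} gives $|v|\le M^{C_*}$ in $Q(1/8)$. Theorem \ref{t1} is proved.

\bigskip
\textsc{Proof of Theorem \ref{t2}} Let $[0,T_*[$ be the maximal interval of existence of the strong solution. On this interval, the solution is axially symmetric, and the bound \eqref{small0} holds for $\Gamma$ by the maximum principle, see \cite{CL,CSTY}.

Take a finite $T\le T_*$ and a point $x_0$ on the axis. Let $R=m\sqrt{T/\lambda_0}$, so that $R\ge2\sqrt T$. Lemma \ref{lJS} applies with $\alpha=mR$. Together with the multiplicative inequality, it gives
$$\int\limits_0^T\int\limits_{B(x_0,2R)}|v|^3dz\le c\alpha^{\frac32}R^{\frac12}.$$

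We split the pressure $q=(-\Delta)^{-1}\dv\dv(v\otimes v)$ into the part $q_1$ generated by $B(x_0,2R)$ and the remainder $q_2$. By the Calder\'on-Zygmund theorem, the integral of $|q_1|^{3/2}$ obeys the same bound. For $x\in B(x_0,R)$, Lemma \ref{lJS} yields
$$|q_2(x,t)-q_2(x_0,t)|\le cR\int\limits_{|y-x_0|>2R}\frac{|v(y,t)|^2}{|y-x_0|^4}\,dy\le c\alpha R^{-3}.$$
So $v$ and $q-q_2(x_0,t)$ form an axially symmetric suitable weak solution in $Q((x_0,T),\sqrt T)$, for which
$$M\big((x_0,T),\sqrt T\big)\le2+c\,T^{-1}\alpha^{\frac32}R^{\frac12}\le cm^{\frac72}.$$
If $c_{**}$ is small, the rescaled Theorem \ref{t1} shows that
\begin{equation}\label{axis}
|v|\le m^{C_{**}}/\sqrt T\qquad\mbox{in } Q\big((x_0,T),\sqrt T/8\big).
\end{equation}

Suppose that $T_*<\infty$. By \eqref{axis} and (b), all points $(x,T_*)$ are regular. Since $|v|^3+|q|^{3/2}$ is integrable over $\R^3\times]0,T_*[$, fact (a) bounds $v$ for large $|x|$ and $t$ close to $T_*$. Thus $v$ is bounded in $\R^3\times]T_*/2,T_*[$, and the strong solution can be continued beyond $T_*$. This contradiction shows that $T_*=\infty$. The pointwise bound follows from \eqref{axis}. Theorem \ref{t2} is proved.

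\bigskip
\textsc{Proof of Corollaries \ref{c1} and \ref{c2}} By Theorem \ref{t1} and scaling,
$$|v|\le M^{C_*}(0,R)/R\qquad\mbox{in } Q(R/8)$$
whenever $\|\Gamma\|_{L_\infty(Q(R))}(\log M(0,R))^{5/4}\le c_*$. In Corollary \ref{c1}, this condition holds for some $R$. In Corollary \ref{c2}, it holds along a sequence $R_k\to\infty$ with $M(0,R_k)$ bounded, and we let $k\to\infty$. The corollaries are proved.

\section{Appendix I: Proof of Lemma \ref{lEA}}

We omit $z_0$ from the notation. Let $0<\theta\le1/2$, $r\le r_0$, and $\theta r/2\ge d$. Write $A=A(r)$, and let $h(t)$ be the mean value of $v$ over $\CC(x_0,r)$. By the inequalities of Sobolev and Poincar\'e,
$$\int\limits_{\CC(x_0,r)}|v-h|^3dx\le cr^{\frac12}\|v\|_{L_2(\CC(x_0,r))}\|\na v\|^2_{L_2(\CC(x_0,r))}.$$
Also, $|h|\le cA^{1/2}/r$. With the help of \eqref{pressure}, we get
\begin{equation}\label{CD}
C(\theta r)\le c\big(\theta^3A^{\frac32}+\theta^{-2}A^{\frac12}E_0\big),\qquad D(\theta r)\le c\big(\theta D(r)+\theta^{-2}A^{\frac12}E_0\big).
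\end{equation}

In the flux term of the local energy inequality, we may subtract from $|v|^2$ its spatial mean value, because $\dv v=0$. The $L_{3/2}$-norm of the difference is at most $c\|v\|_{L_2}\|\na v\|_{L_2}$. This leads to the estimate
$$A(s/2)\le c\Big(C^{\frac23}(s)+C^{\frac13}(s)D^{\frac23}(s)+A^{\frac12}(s)E^{\frac12}(s)C^{\frac13}(s)\Big).$$
We use it with $s=\theta r$, together with \eqref{CD} and the inequalities $A(\theta r)\le A/\theta$ and $D(s/2)\le4D(s)$. For $\mathcal E(r)=A(r)+D^{4/3}(r)$, the result is
$$\mathcal E(\theta r/2)\le c(\theta E_0)^{\frac12}\mathcal E(r)+c\theta^{-3}E_0^2\big(1+\mathcal E(r)\big)^{\frac23}.$$

Let $\theta$ be a small absolute multiple of $1/E_0$. By Young's inequality,
$$\mathcal E(\theta r/2)\le\tfrac12\mathcal E(r)+cE_0^{15}.$$
Hence $\mathcal E(r_k)\le\mathcal E(r_0)+cE_0^{15}$ for all $r_k=(\theta/2)^kr_0\ge d$. Choosing $k$ with $r_{k+1}<d\le r_k$, we have $A(d)\le2\theta^{-1}A(r_k)\le cE_0\,\mathcal E(r_k)$. Lemma \ref{lEA} is proved.

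\section{Appendix II: Proof of Lemma \ref{lell}}

For any $\vr_0\ge0$, integration by parts in $x_3$ gives
\begin{equation}\label{tr}
\int\limits_{\{\vr>\vr_0\}}\pa_3^2U\,\frac{\pa_\vr U}\vr\,dx=-2\pi\int\!\!\int\limits_{\vr_0}^\infty\pa_3U\,\pa_\vr\pa_3U\,d\vr\,dx_3=\pi\int|\pa_3U(\vr_0,x_3)|^2dx_3 .
\end{equation}
Since $\pa_\vr U=0$ on the axis, we also have $\int_\CC\vr^{-1}\pa_\vr^2U\,\pa_\vr U\,dx=0$. Using \eqref{tr} with $\vr_0=0$, we conclude that
$$\int\limits_\CC\Delta U\,\frac{\pa_\vr U}\vr\,dx\ge\Big\|\frac{\pa_\vr U}\vr\Big\|^2,\qquad\mbox{and so}\qquad\|\LL U\|^2\ge\|\Delta U\|^2+8\Big\|\frac{\pa_\vr U}\vr\Big\|^2 .$$
This proves the first two estimates. The third one follows from them, from \eqref{tr}, and from the inequality $\|\pa_3^2U\|\le\|\Delta U\|$. Lemma \ref{lell} is proved.

\end{document}
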